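# A SHORT PROOF OF THE CLASSIFICATION OF ALTERNATING KNOTS WITH TUNNEL NUMBER ONE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Many questions about an alternating knot can be answered by looking at an alternating diagram. Primeness is one [9], and crossing number is another ([5], [11], [16]). Lackenby [7] added unknotting tunnels to the list. An *unknotting tunnel* for a knot $K$ is a properly embedded arc $t$ in the knot exterior $M$ whose own exterior in $M$ is a handlebody. If one exists, $K$ has *tunnel number one*. Tunnels are considered up to isotopy of $M$. We give a shorter and more elementary proof of Lackenby's theorem.

**Theorem 1** (Lackenby). *Let $D$ be a reduced alternating diagram of a knot $K$. An arc $t$ is an unknotting tunnel for $K$ if and only if some Conway circle divides $D$ into*

*(a) a standard tangle whose central arc is isotopic to $t$, and*

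*(b) a tangle that either has no crossings or is the sum $C+R$ of a clasp $C$ and a standard tangle $R$.*

*Consequently, an alternating knot has tunnel number one exactly when it is a two-bridge knot or a Montesinos knot $(e;p/q,\pm1/2,p'/q')$ with $q$ and $q'$ odd.*

A *Conway circle* meets $D$ transversely in four points that are not crossings. The part of $D$ on either side of it is a *tangle in $D$*. Capping the circle with a disc above the diagram and a disc below gives a *visible* sphere. So a tangle $T$ determines a ball $B$ containing two strings, with exterior $X(T)=B\cap M$. It is *free* if $X(T)$ is a handlebody, and *rational* if its strings are simultaneously parallel into $\partial B$.

A *twist annulus* is an annular part of $D$ with one crossing, made of four arcs joining its two boundary circles. The visible spheres at these circles are isotopic, preserving $K$. A *twisting* of $T$ is obtained by surrounding $T$ with zero or more twist annuli. A *standard* tangle is a twisting of a crossingless tangle, and its *central arc* is the planar arc joining the two strings of that crossingless tangle.

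The sum $T_1+T_2$ is formed by placing two tangles side by side and joining the facing ends. Figure 1 shows $C+R$. The clasp has two crossings and two strings: $\lambda$, with both ends on the left, and $\kappa$, with both ends attached to $R$.

```
   ----.   .--------+-----+----
        \ /         |     |
         X          |     |
      κ ( ) λ       |  R  |
         X          |     |
        / \         |     |
   ----'   '--------+-----+----
```
*Figure 1.*

The alternatives in (b) are the two diagrams in Figure 1 of [7]. As explained there, the theorem proves Sakuma's conjecture that some tunnel is a vertical arc at a crossing. It also contains Kobayashi's classification of the tunnels of two-bridge knots [6].

Let us check that the arcs in Theorem 1 are tunnels. The exterior of $K\cup t$ is that of the tangle (b), which is a handlebody if (b) is crossingless. Otherwise, let $B\supset B_R$ be the balls of $C+R$ and $R$. In the ball of the clasp, the exterior of $\lambda$ is a solid torus. Its core is $\kappa$, closed up by an arc in $\partial B_R$. Therefore

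$$B-\operatorname{int}\mathcal N(\lambda)\ \text{ shrinks onto }\ B_R\cup\mathcal N(\kappa)\ \text{ by an isotopy preserving }K.\tag{1}$$

We take $\mathcal N(\kappa)$ thicker than the neighbourhood of $K$ removed to form $M$. Then $X(C+R)$ is $X(R)$ with a thickened annulus attached along meridional annuli at the ends of $\kappa$. These lie on different strings of $R$, since $K$ is connected. As $R$ is rational, $X(R)$ is a boundary connected sum of two solid tori in which these annuli are longitudinal. So $X(C+R)$ is a solid torus with a 1-handle attached, as required.

The converse rests on two results.

**Theorem 2.** *Let $D$ be a reduced alternating diagram of $K$. Every unknotting tunnel for $K$ is isotopic to the central arc of a standard tangle in $D$.*

**Theorem 3.** *Let $T$ be a free tangle in a prime reduced alternating knot diagram. Then $T$ is either standard, or a twisting of a tangle $C+R$ in which $R$ is standard and the string containing $\kappa$ is knotted. In particular, $T$ is standard if it is rational.*

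Theorem 3 is a form of Shimokawa's classification of planar tunnels [14], which is reproved in [7]. Its last sentence is due to Thistlethwaite [17]. We assume neither result.

To deduce Theorem 1, apply Theorem 2 and note that the complementary tangle is free. The diagram is prime, by (B) below. So we may apply Theorem 3 to this tangle and transfer its outer twist annuli to the tangle containing $t$. If (b) is crossingless, $K$ is a two-bridge knot. Otherwise $K$ is the closure of a sum of two rational tangles and a clasp. Both denominators are odd, since an even one would produce a closed component. Conversely, all the listed knots have diagrams of these shapes, and the check above did not use alternation.

We use the following known facts.

**(A)** A connected alternating diagram represents a non-split link [9]. If it is reduced, it has the least possible number of crossings ([5], [11], [16]). So the link is non-trivial if some crossing is not nugatory.

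**(B)** Knots with tunnel number one are prime [12]. A composite link with tunnel number one is the connected sum of the Hopf link and a two-bridge knot ([10]; see also [3]).

**(C)** Non-split links factor uniquely into primes [4], and two-bridge links are prime.

**(D)** An incompressible annulus in a handlebody is boundary-compressible, and cuts it into handlebodies. Hence neither an unknotting tunnel nor a string of a free tangle contains a local knot.

**(E)** The compression body between $\partial M$ and $F=\partial\mathcal N(K\cup t)$ has a unique non-separating compressing disc up to isotopy. Hence the Heegaard surface $F$ determines $t$.

If $D$ has no crossings, the splitting of the solid torus $M$ is standard ([1], [19]), so $t$ is a chord of $D$. From now on $D$ has crossings, so $K$ is non-trivial. By (A) and (B), we may also assume that $D$ is prime: a circle meeting it transversely in two points bounds a disc containing just one crossingless arc.

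The overall plan is Lackenby's. One positions $F$ relative to the diagram, compresses it meridionally to a four-punctured sphere, and studies the two resulting tangles. For the first step, [7] extends the almost normal surface theory of Rubinstein [13] and Stocking [15] to ideal polyhedra. This involves strong irreducibility, subdivision of faces, and an induction over submanifolds that ends by Kneser's finiteness argument. We need none of these. In §2 we apply Gabai's thin position argument [2] once, much as Thompson does in [18], and keep one extra piece of information from a saddle tangency. That information identifies the tunnel in the only degenerate case.

Two case analyses in [7] also disappear. A four-punctured sphere that is not visible is dealt with by (C), and nested tubes are unnested by (1).

In §3 we adapt Menasco's innermost curve argument and his analysis of four-punctured spheres [9]. In §4 we prove Theorem 3. There, Lemma 8, the use of an outermost part of a compressing disc, and the appeal to composite links are ideas from [7]. In §5 we prove Theorem 2.

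## 2. A level of the sweepout

We recall Menasco's decomposition of $M$ [8]. Let $\Lambda$ be the union of the vertical *crossing arcs*. Each region of $D$ gives a disc, called a *face*, whose sides are alternately crossing arcs and arcs in $\partial M$. As $D$ is reduced, the crossing arcs of any one face are distinct. The faces form the two checkerboard surfaces, which meet transversely along $\Lambda$ and cut $M$ into balls $P_+$ and $P_-$. An arc in a face is *returning* if its ends lie on the same crossing arc.

**Proposition 4.** *The Heegaard surface $F$ may be isotoped, transverse to $\Lambda$ and the faces, so that*

*(i) it meets the faces in circles and non-returning arcs, and*

*(ii) in some face, two different arcs of $F$ each have an end on the same crossing arc $e$, and are joined by a path in $F$ whose interior misses the faces.*

*Proof.* Choose $h\colon M\to[0,1]$ so that $h^{-1}(0)=\partial M\cup t$, $h^{-1}(1)$ is a spine of the handlebody, and the other levels $F_s$ are parallel copies of $F$. Isotope $\Lambda$ off $t$ and the spine, making $h|\Lambda$ Morse with distinct critical values. Among such positions, minimise first the number of critical points, and then the number of pairs consisting of a minimum and a higher maximum. Carry the faces along, and put them in general position.

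Every crossing arc has a maximum. Let $s_2$ be the height of the lowest one. Let $s_1$ be the preceding critical value of $h|\Lambda$, or $0$ if there is none.

Call a level $s\in(s_1,s_2)$, transverse to the faces, *high* if some arc of $F_s$ in a face joins two consecutive points of $F_s$ on a crossing arc, and the segment between them lies above $F_s$. Define *low* similarly. A level with a returning arc is high or low, as one sees by taking an outermost such arc.

At a maximum of $\Lambda$, the function $h$ decreases into one of the two adjacent faces of each colour. So the levels just below $s_2$ are high. Similarly, if $s_1>0$, the levels just above $s_1$ are low. If $s_1=0$, these levels have no returning arcs.

*No level is both high and low.* Otherwise there are segments $\sigma_+$ above $F_s$ and $\sigma_-$ below it, which cobound discs in the faces with arcs $\gamma_\pm\subset F_s$. These discs meet at most in a common endpoint of the segments. Isotope each $\sigma_\pm$ across its disc to $\gamma_\pm$. If there is a common endpoint, tilt $\gamma_+\cup\gamma_-$ to make it monotone, which removes critical points. If not, give $\gamma_+$ one maximum just below $s$, and give $\gamma_-$ one minimum just above $s$. This either removes critical points, or lowers a maximum and raises a minimum past each other. Each outcome contradicts minimality.

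*No tangency has a low level just below it and a high level just above it.* Otherwise, since neither level is both, the tangency is a saddle that changes the pairing of four endpoints in one face. It destroys the low pair $\{p,q\}$ and creates the high pair $\{q,r\}$. Then $p,q,r$ are consecutive on a crossing arc. The singular level contains an arc in the face from $p$ to $r$. Isotope the segment $pqr$ to this arc and tilt it. This removes critical points, again a contradiction.

Let $s_0$ be the infimum of the high levels. Then $s_1<s_0<s_2$, and the levels just below $s_0$ are neither high nor low. So they satisfy (i). At $s_0$, two arcs meet at a saddle tangency and produce a returning arc. Just below $s_0$, these two arcs each have an end on the same crossing arc, and a short path near the tangency joins them as in (ii). $\square$

## 3. Closed surfaces in the complement of an alternating knot

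Enclose each crossing arc in a small ball, its *bubble*. Let $S_+$ and $S_-$ be the projection sphere, diverted over the upper and lower hemispheres of the bubbles respectively. We describe $S_+$; everything applies equally to $S_-$, with over and under exchanged.

Orient each edge of $D$ from its overcrossing to its undercrossing. The boundary of each region is then a directed cycle. So *the edges crossed by a transverse circle point alternately into and out of a disc that it bounds*.

Drawn on $S_+$, the projection consists of the overarcs $K\cap S_+$ and one *gap* at the head of each edge, where that edge climbs a bubble. A surface transverse to $\Lambda$ meets each bubble in a stack of saddles. Each saddle meets $S_+$ in two arcs, called *passages*, which cross the gaps on either side of the overstrand.

We consider circles on $S_+$ made of arcs in regions, passages and *breaks*. In this section, a break is a point outside the bubbles where the circle crosses $K$. In §4, it will be an arc on the boundary of a tangle exterior.

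**Lemma 5.** *Let $\mathcal L$ be a family of disjoint such circles, containing both passages of a saddle whenever it contains one. Suppose that no arc in a region joins a bubble to itself. Suppose also that, in each bubble, the passages of the highest saddle used by $\mathcal L$ lie on different circles. Let $\ell\in\mathcal L$ bound a disc $I$ whose interior misses $\mathcal L$. Call a passage of $\ell$ inward or outward according as the edge it crosses points into or out of $I$.*

*(i) Starting at an inward passage, follow the edge up the bubble and over the top. One next meets $\mathcal L$ either at a break of $\ell$, or at an outward passage of $\ell$ across the same gap. In the latter case, call the two passages paired.*

*(ii) Each of the two arcs of $\ell$ between paired passages contains a break.*

*Proof.* The next point of $\mathcal L$ lies in $\partial I=\ell$. It cannot be on a passage beyond the overstrand, since the two passages would then belong to the highest saddle. This gives (i).

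Suppose that an arc between paired passages has no break. The segment of gap joining them cuts off a subdisc of $I$. By (i), every inward passage on the arc is paired within that subdisc. Passing to an outermost pair, we may assume that the arc has no inward passage in its interior. One of its ends is inward and the other outward, so by alternation it has no passage in its interior at all. It therefore joins a bubble to itself within a region, a contradiction. $\square$

**Definition.** A closed surface in $M$ is *admissible* if it meets the faces in a non-empty family of non-returning arcs and meets $P_\pm$ in discs. The *peripheral torus* is the admissible copy of $\partial M$, with one arc on each side of each edge of $D$.

**Definition.** A sphere meeting $K$ in four points is *hidden* if it consists of two saddles, two discs above $S_+$ and two discs below $S_-$, where the boundary of each disc reads passage, break, passage, break. We require its circles to satisfy the hypotheses of Lemma 5.

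**Definition.** Let $S$ be a sphere meeting $K$ transversely in four points, and let $U$ be a thin neighbourhood of $K$. A *tubing* of $S$ is a closed surface made from $S-\operatorname{int}U$ and two disjoint annuli in $U-K$.

These annuli are parallel into $\partial U$, so each follows a subarc of $K$. There are two possibilities, where $\alpha$ and $\beta$ denote the strings on one side of $S$:

- In an *unnested* tubing, the annuli follow $\alpha$ and $\beta$.
- In a *nested* tubing, they follow $\alpha$ and $K-\beta$, the second running through the first.

**Proposition 6.** *A connected admissible surface $F$ has $\chi(F)\le0$. If it is a torus, it is the peripheral torus. If it has genus two, it is isotopic to a tubing of a visible or hidden sphere.*

*Proof.* Suppose that the two passages on $S_+$ of the top saddle in some bubble lie on the same circle. An arc across the saddle and an arc across the disc bounded by this circle form a loop. The loop bounds a disc that meets $K$ once, in the overstrand, and whose interior misses the surface.

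Compress along this disc. The saddle disappears, and the four arcs that ended there are joined in two pairs, through breaks on the overstrand just outside the bubble. The pieces above $S_+$ and below $S_-$ are still discs. There is a symmetric operation for a bottom saddle and $S_-$.

Perform these operations until none is possible, and call the result $\Sigma$. Then $\chi(\Sigma-K)=\chi(F)$, and $F$ is recovered by attaching tubes along $K$. Each arc in a region still has its ends at or near two *different* bubbles.

The *length* of a circle is its total number of passages and breaks, which is even and positive. Consider a circle of length two, on $S_+$ say. By primeness it crosses one edge twice, once near each end, and bounds a disc around the middle of that edge. The arcs in this disc all run from one end of the edge to the other, so they form concentric circles of length two.

Suppose that one of these circles has a passage. The innermost such circle uses the bottom saddle of the bubble at the head of the edge. Its two arcs, joined at its break, put both passages of this saddle on $S_-$ on the same circle. Then another operation is possible, a contradiction. So each circle of length two has two breaks. It is the equator of a *small sphere*, which encloses only part of an edge and perhaps other small spheres.

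Let $S$ be $\Sigma$ with the small spheres removed. All its circles have length at least four. Each saddle adjoins four discs and each break lies on two, so

$$\chi(F)=\chi(S-K)=\sum_{\ell}\Big(1-\frac{m(\ell)}4-\frac{k(\ell)}2\Big).\tag{2}$$

Here $\ell$ runs over the circles of $S$ on both $S_+$ and $S_-$, and has $m(\ell)$ passages and $k(\ell)$ breaks. Every term is non-positive, and is negative if $k(\ell)>0$.

Lemma 5 applies to $S$. An innermost circle with at most one break has no paired passages, hence no inward passage, and hence length at most two. So *every innermost circle of $S$ has at least two breaks*.

It follows that $\chi(F)\le0$, with equality only if $S$ is empty. In that case, the tubes at each crossing join the $i$th innermost small sphere on one edge to the $i$th on the next edge of $K$. As $F$ is connected, there is one sphere on each edge, and $F$ is the peripheral torus.

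Now let $\chi(F)=-2$. Then $S$ has breaks, so some operation took place, and every component of $S$ meets $K$. Each component contributes a negative even number to (2). So $S$ is connected and has at most four breaks.

If $S_+$ or $S_-$ carries only one circle, then no saddle remains, and $S$ is a visible sphere. Otherwise each of $S_\pm$ carries at least two innermost circles. There must be exactly two, each with two breaks and at least two passages. By (2), each has exactly two passages, and by Lemma 5 these are not consecutive. The four discs bounded by these circles contain all the breaks, and every arc between saddles on their boundaries contains a break. So these discs adjoin only each other, and $S$ is a hidden sphere.

Finally, shrink the small spheres into $U$ and reattach the tubes. Then $F-U=S-U$. The surface $F\cap U$ has Euler characteristic zero and four meridional boundary curves, and has no disc or closed components. So it is two annuli. $\square$

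**Lemma 7.** *A hidden sphere $S$ that bounds a rational tangle is isotopic, preserving $K$, to a visible sphere.*

*Proof.* By alternation, the two passages of each circle have the same direction. They are therefore not paired, so both are outward by Lemma 5. In particular, the saddles lie at different crossings $c$ and $c'$, since of two passages across one gap, the one further from the top of the bubble would be inward.

One side of $S$ contains the understrands at $c$ and $c'$, and the other contains the overstrands. By symmetry, assume that the rational side $B$ contains the understrands. The two circles on $S_+$ bound disjoint discs containing tangles $T_1$ and $T_2$, which these understrands connect. There is a disc $E\subset B$ beneath $S_+$, with boundary running over both saddles and both lower discs of $S$, that meets $K$ just once in each understrand. It cuts $B$ into two balls, containing $T_1$ and $T_2$.

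Close $T_i$ with an arc in $E$ and an arc in $S$, forming a link $L_i$. A diagram of $L_i$ is obtained by replacing everything outside $T_i$ with one crossing. The two edges that passed under $c$ and $c'$ pass under this crossing, so the diagram is alternating. It is connected, and no crossing of $T_i$ is nugatory in it. By (A), $L_i$ is non-split, and it is non-trivial if $T_i$ has a crossing.

Now $L_1\#L_2$ is the union of two rational tangles, so it has bridge number at most two. By (C), one of the tangles, say $T_1$, is crossingless. Its ends on $E$ are diagonally opposite, so both its strings run from $E$ to $S$, and its ball is a product $(E,E\cap K)\times[0,1]$. Pushing $S$ across this product gives the visible sphere around $T_2$. $\square$

## 4. Free alternating tangles

We prove Theorem 3 using two lemmas. The first is a converse to the check made in §1.

**Lemma 8.** *Let $B$ be a ball whose boundary meets $K$ transversely in four points, and let $\kappa$ be a string outside it. If $(B\cup\mathcal N(\kappa))\cap M$ is a handlebody, then the tangle in $B$ is rational.*

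*Proof.* The handlebody is $B\cap M$ with a thickened annulus attached along meridional annuli $A_1$ and $A_2$, one on each string. Meridians have infinite order in homology, so the middle annulus is incompressible. By (D), $B\cap M$ is a handlebody, and it contains a disc whose boundary crosses $A_1$ (say) once and misses $A_2$. Thus the first string is parallel into $\partial B$ by a disc that misses the second string. The second string has no local knot, so it is trivial in the complement of this disc. $\square$

**Lemma 9.** *A free tangle $T$ in $D$ with at least two crossings is a sum of two tangles that both have crossings.*

*Proof.* Collapse the outside of $T$ to a vertex $v$. This gives a diagram $G$ of a graph with exterior $X=X(T)$. Since $D$ is prime and $T$ has no local knot:

($*$) *A circle that meets $G$ transversely in two points bounds a disc, on the side away from $v$, containing just a crossingless arc.*

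In particular, $T$ is connected. The edges at $v$ point alternately in and out, so two opposite ones are overstrands at crossings $a$ and $b$. If $a=b$, then ($*$), applied on each side of these two edges, shows that $T$ has only one crossing. So $a\neq b$.

The graph thus meets $S_+$ in ordinary overarcs and one tree containing $a$, $v$ and $b$. Thicken these to discs, called *cusps*, which we identify with the components of $\partial X\cap P_+$. Four gaps end at an ordinary cusp, one on each edge at its crossing. The cusp $Q_v$ containing $v$ has eight gap ends. In cyclic order, they lie on the edges $a_1,a_2,a_3,u,b_1,b_2,b_3,u'$ of Figure 2.

```
           a1      u'      b3
           |       |       |
    a2 --- a ----- v ----- b --- b2
           |       |       |
           a3      u       b1
```
*Figure 2.*

Choose a compressing disc $E$ for $\partial X$ with as few saddles as possible, and then with as few components of intersection with the faces as possible. Innermost circle arguments show that $E$ meets the faces in arcs and meets $P_\pm$ in discs. Moreover:

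($**$) *No arc of $E$ in a face has its ends on the same side, or on adjacent sides, of that face.*

Indeed, take an outermost such arc. If it has an end on a crossing arc, an isotopy across the disc that it cuts off removes a saddle. If not, surgery along that disc gives a compressing disc with fewer arcs and no more saddles.

As the cusps are discs, $E$ meets the faces. Its arcs and saddles form a graph in $E$, each component of which meets $\partial E$. Take an outermost component, so that all the other components lie in just one of its complementary regions. By the symmetry between over and under, assume that this region adjoins it from $P_-$. The regions adjoining it from $P_+$ are then discs of $E\cap P_+$, each meeting $\partial E$ in at most one arc.

The boundaries of these discs form a family $\mathcal L$ on $S_+$, with at most one break on each circle. The two passages of a saddle lie on different circles, for otherwise $E$ would contain a loop homotopic to a meridian. So Lemma 5 applies.

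There are at least two innermost discs for $\mathcal L$. Choose one, $I$, that contains at most four of the gap ends at $Q_v$. By Lemma 5, the circle $\ell=\partial I$ has no paired passages. If it had no break, it would have an inward passage, which would be paired. So it has exactly one break, on some cusp $Q$. Every inward passage is joined to $Q$ by a segment of its gap lying in $I$.

Follow $\ell$ from one end of the break until the first inward passage, or until the other end of the break if there is none. This arc $\omega$ contains $\delta\le1$ passages, and any such passage is outward. Join the ends of $\omega$ within $I$, running beside the segment of gap (if any) and then beside $Q$.

The resulting circle $\ell'$ bounds a disc $I'\subset I$ that misses $Q$ and $Q_v$. It crosses $G$ at the $\delta$ passages of $\omega$ and at $j\le4$ consecutive gaps around $Q$. The number $j+\delta$ is even, so there are three cases.

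*Case 1: $j\le1$.* If $j=\delta=0$, then $\omega$ violates ($**$). If $j=\delta=1$, then $\ell'$ crosses the same edge twice, by ($*$). The first arc of $\omega$ then violates ($**$).

*Case 2: $j=2$, $\delta=0$.* By ($*$), two consecutive gap ends belong to the same edge. Since $D$ is reduced, no edge is a loop. So $Q=Q_v$ and, up to symmetry, $a_3=u$. Then $a$ and $v$ are the corners of a bigon, and $T$ is the sum of the crossing $a$ and a tangle containing $b$.

*Case 3: $j+\delta=4$.* If the $j$ gaps included three consecutive edges at one crossing, sliding $\ell'$ across that crossing would contradict ($*$). So $Q=Q_v$. Up to symmetry, either the $j$ edges begin with $a_2,a_3,u$, or they are exactly $a_3,u,b_1$.

In the latter case, these edges point out of, into and out of $I'$. By alternation, the passage on $\omega$ is inward, which is false.

In the former case, slide $\ell'$ across $a$. It now crosses $a_1$, $va$, $u$ and one more edge. Push the part between $va$ and $u$ onto $v$. The resulting circle expresses $T$ as a sum, with $a$ in one summand and $b$ in the other. $\square$

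*Proof of Theorem 3.* We use induction on the number of crossings. A free tangle with at most one crossing is standard. Otherwise, by Lemma 9, write $T=T_1+\dots+T_k$, where $k\ge2$, every summand has a crossing, and no summand splits further in the same direction. If $T_1$ or $T_k$ is a single crossing, then $T$ is a twisting of a smaller free tangle, and we are done by induction. So suppose not.

For a tangle $T'$, let $L(T')$ be the link formed by joining its two left ends and joining its two right ends. Then
$$L(T)=L(T_1)\#\cdots\#L(T_k),$$
and the diagrams of the summands are connected and alternating. Those of $L(T_1)$ and $L(T_k)$ are reduced, because a nugatory crossing would either be nugatory in $D$ or allow the summand to be split further. By (A), these two links are non-trivial.

The link $L(T)$ has tunnel number one, since adding an arc between its closing arcs gives a graph with exterior $X(T)$. By (B) and (C), after reversing the order if necessary, $L(T_1)$ is the Hopf link and $L(R)$ is a non-trivial knot, where $R=T_2+\dots+T_k$. By (A), $T_1$ has two crossings, so it is a clasp. Thus $T=C+R$, and the string containing $\kappa$ has the knot type of $L(R)$.

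By (1) and Lemma 8, $R$ is rational. It is therefore free with unknotted strings, and so it is standard by induction. $\square$

## 5. The Heegaard surface of an unknotting tunnel

We now prove Theorem 2. Let $F$ be the Heegaard surface of the tunnel $t$.

**Step 1.** *Either $t$ is isotopic to a crossing arc, or $F$ is isotopic to an admissible surface.*

Place $F$ as in Proposition 4. Let $\Gamma$ be the union of its saddles and its arcs in the faces, ignoring the circles in the faces. Cap the circles of $\Gamma\cap S_\pm$ with disjoint discs in $P_\pm$. This gives an admissible surface $\overline F$, and $\chi(\overline F)\le0$ by Proposition 6.

Replacing a component of $F-\Gamma$ of genus $g$ with $r$ boundary circles by $r$ discs raises the Euler characteristic by $2(g+r-1)$. As $\chi(F)=-2$, there are two possibilities. Either all components of $F-\Gamma$ are discs, or exactly one component $Z$ has $g+r=2$ and the rest are discs.

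In the second case, $\overline F$ consists of copies of the peripheral torus. The path in Proposition 4(ii) joins two arcs whose circles cross the same gap, at different passages. No circle of the peripheral torus crosses a gap twice, so these circles are different. Hence $Z$ is an annulus, and the path joins its two boundary components. Since the path misses the circles in the faces, none of them is a core of $Z$.

In both cases, then, every circle in a face bounds a disc in $F-\Gamma$. Remove these circles by an isotopy fixing $\Gamma$, starting with one innermost on $F$. In the first case, $F$ is now admissible.

In the second case, $F$ is $\overline F$ with a tube attached in $P_+$ or $P_-$. Compressing a genus two Heegaard surface along a separating curve always produces a torus that bounds a solid torus in $M$. The peripheral torus bounds none, so $\overline F$ is connected.

Thus $F=\partial\mathcal N(K\cup\tau)$, where $\tau$ is an arc in the ball $P_\pm$ joining the cusps at the two ends of $e$. By (E), $\tau$ is isotopic to $t$. By (D), it is unknotted in that ball, so it is isotopic to $e$.

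A crossing arc is isotopic to the central arc of the one-crossing tangle around it. So, by Proposition 6, we may assume from now on that $F$ is a tubing of a visible or hidden sphere $S$. Let $B_2$ be the side of $S$ containing the strings $\alpha$ and $\beta$, and let $B_1$ be the other side.

**Step 2.** *The tangle in $B_1$ is rational and the tangle in $B_2$ is free. If the tubing is nested, then $\alpha$ is unknotted.*

Let $V$ be the side of $F$ that contains $K$. Take meridian discs of both tubes in the unnested case, and of the inner tube in the nested case. They lie in $V$, and each meets $K$ once.

The non-separating compressing disc of $V\cap M$ can be chosen to miss these discs. Indeed, we may surger it along innermost circles and outermost arcs that cut off subdiscs missing $K$, keeping a non-separating disc each time. Cutting $V$ along it gives a regular neighbourhood of $K$, in which the chosen discs are meridian discs. Hence $V$, cut along the chosen discs, is obtained by attaching a 1-handle to one or two balls, each containing a trivial arc of $K$.

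In the unnested case, the cut manifold is $B_1$. The handle must join the two balls, so the tangle is rational. The exterior $B_2\cap M$ is the handlebody bounded by $F$.

In the nested case, the cut manifold is $B_2-\operatorname{int}\mathcal N(\alpha)$. So this is a solid torus in which $\beta$ is trivial. Hence $\alpha$ is unknotted and the tangle in $B_2$ is free. The handlebody bounded by $F$ is $(B_1\cup\mathcal N(\alpha))\cap M$, so the tangle in $B_1$ is rational by Lemma 8.

**Step 3.** *The unnested case.*

In both cases, Lemma 7 lets us assume that $S$ is visible, and Theorem 3 then shows that the tangle in $B_1$ is standard. If the tubing is unnested, then $V=B_1\cup\mathcal N(K)$. This is a regular neighbourhood of the union of $K$ and the central arc of $B_1$. By (E), that arc is isotopic to $t$.

**Step 4.** *The nested case.*

Moving $S$ across twist annuli does not change the isotopy class of the tubing. We use this to arrange that the tangle in $B_2$ is $C+R$, with $R$ standard and $\lambda=\alpha$.

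If this tangle is not standard, Theorem 3 lets us reduce it to $C+R$ with the string containing $\kappa$ knotted. Since $\alpha$ is unknotted, $\alpha=\lambda$.

If it is standard, then $D$ consists of two crossingless tangles separated by at least three twist annuli. Move $S$ until $B_2$ contains exactly two of them. Its tangle is then a clasp, which we may write as $C+R$ with $R$ crossingless and $\lambda=\alpha$.

Now
$$V=\big(B_2-\operatorname{int}\mathcal N(\lambda)\big)\cup\mathcal N(K-\beta).$$
By (1), this is isotopic, preserving $K$, to
$$B_R\cup\mathcal N(\kappa)\cup\mathcal N(K-\beta).$$
The arcs $\kappa$ and $K-\beta$ are the two strings outside $B_R$. So $F$ is an unnested tubing of $\partial B_R$. As in Step 3, $t$ is isotopic to the central arc of $R$. This proves Theorem 2, and with it Theorem 1. $\square$
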